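\documentclass[a4paper,onecolumn,11pt,unpublished]{quantumarticle}
\pdfoutput=1
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[numbers,compress]{natbib}
\usepackage{amssymb,amsmath,amsthm,bbm,braket}
\usepackage{hyperref}
\def\unity{\mathbbm 1}
\def\tr{\mathrm{tr}}
\def\F{\mathcal F}
\def\E{\mathcal E}
\def\D{\mathcal D}
\def\N{\mathcal N}
\def\u{\mathbf u}
\def\f{\mathbf f}
\def\g{\mathbf g}
\def\complex{\mathbb C}
\def\real{\mathbb R}
\newcommand{\proj}[1]{|#1\rangle\!\langle#1|}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Born rule without finite-dimensionality of mixed states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masanes, Galley and M\"uller derived the Born rule from the non-measurement postulates of quantum mechanics, assuming that finitely many parameters describe the mixed states of a finite-dimensional Hilbert space. Responding to a critique by Kent, they asked whether this assumption is needed. We settle the question in two parts. First, their algebraic consistency constraints alone do not imply the Born rule: we construct a theory that obeys all of them, and in which every Borel function from the Bloch sphere to $[0,1]$ is an outcome probability. Second, the Born rule does follow if the marginals of entangled states are statistically equivalent to finite or countable mixtures of rays. One such marginal suffices, and no hypothesis of dimension, continuity or measurability is needed. Their operational framework already imposes this property on marginals, so within that framework the dimension assumption is redundant.
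\end{abstract}

\maketitle

\medskip
The measurement theorem of Masanes, Galley and M\"uller (MGM) \cite{MGM} concerns theories in which pure states are rays, reversible transformations are unitary, and systems compose by the tensor product. An outcome is represented by an arbitrary function from rays to probabilities. MGM prove that a short list of consistency constraints forces these functions to obey the Born rule, provided that each finite-dimensional Hilbert space has a finite-dimensional set of mixed states. Their proof depends on this proviso, which makes the functions polynomials and gives access to representation theory.

Kent \cite{Kent} objected that the proviso is poorly motivated, and proposed several post-quantum measuring devices. MGM answered \cite{Response} that these devices violate the proviso, and also that they create marginal states which are not mixtures of rays. Stacey \cite{Stacey} disputed that the second feature contradicts the postulates. The response ends by asking whether the consistency constraints admit a non-quantum solution with infinite-dimensional sets of mixed states. As far as we know, this has remained open.

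Our first result is that the measurement theorem holds without the proviso (Theorem~\ref{thm:main}). It is enough that one entangled state of finite Schmidt rank has a marginal on $\complex^\infty$ with the statistics of some countable mixture of rays. The operational framework in Section~1.1 of \cite{Response} demands this of all marginals. Hence the defect that MGM found in Kent's particular theories is present in \emph{every} alternative to the Born rule.

Our second result is that the question of \cite{Response}, which mentions only the algebraic constraints, has an affirmative answer. In one of our theories a qubit admits arbitrary Borel outcome probabilities, and all marginals are continuous mixtures of rays (Theorem~\ref{thm:borel}). Another contains all quantum measurements and has analytic outcome probabilities (Theorem~\ref{thm:analytic}). With a natural condition on ancillas, we also show that theories of the first kind can violate the Born rule in finite dimension three or higher only on a set of measure zero (Theorem~\ref{thm:ae}).

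Two earlier lines of work reach the Born rule without bounding the dimension of the mixed states. The closest is that of Galley and Masanes \cite{GM18}, who assume that marginals are mixtures of rays and also the converse, namely that every mixture has a purification. We dispense with the converse. The other line combines steering with no signalling \cite{Gisin,Svetlichny,Nenashev14,Sekatski,Torres}, and has recently been systematised by Cavendish \cite{Cavendish}. It starts from the decompositions of a marginal that textbook measurements on the distant system produce. We assume no such measurement, and no relation between the mixture and the reduced density matrix.

Section~\ref{sec:framework} fixes the framework, Section~\ref{sec:theorem} contains the derivations of the Born rule, and Section~\ref{sec:examples} constructs the two alternative theories.

\section{Short review of the OPF framework}\label{sec:framework}

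\subsection{Measurement postulates}

\noindent
Systems are described by separable complex Hilbert spaces $H,K,\ldots$ of dimension $2,3,\ldots,\infty$. We write ${\rm P}H$ for the rays, represented by unit vectors, and $\D(H)$ for the density operators. A ray inserted in a function of density operators stands for its projector. An \textbf{effect} is an operator $0\le E\le\unity$, and a \textbf{channel} is a completely positive trace-preserving map. For now these are mathematical objects with no probabilistic meaning.

A \textbf{measurement postulate} \cite{MGM,Response} assigns to each $H$ a set $\F_H$ of outcome probability functions (OPFs) $\f:{\rm P}H\to[0,1]$. It also provides products $\star:\F_H\times\F_K\to\F_{H\otimes K}$, which give the joint probabilities of local outcomes. With $\mathbf 0_H$ and $\u_H$ the constant functions $0$ and $1$, the constraints are
\begin{gather}
 \boxed{\F_H\text{ is convex and contains }\mathbf 0_H,\ \u_H}\tag{C1}\label{C1}\\
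 \boxed{\f\circ U\in\F_{H'}\ \text{ for }\f\in\F_H\text{ and unitary }U:H'\to H}\tag{C2}\label{C2}\\
 \boxed{\f(\cdot\otimes\varphi)\in\F_H\ \text{ for }\f\in\F_{H\otimes K}\text{ and }\varphi\in{\rm P}K}\tag{C3}\label{C3}\\
 \boxed{\star\text{ preserves mixtures in each argument},\quad \u\star\u=\u,\quad \mathbf 0\star\u=\mathbf 0}\tag{C4}\label{C4}\\
 \boxed{(\f\circ U)\star(\g\circ W)=(\f\star\g)\circ(U\otimes W)\ \text{ for unitary }U,W}\tag{C5}\label{C5}\\
 \boxed{(\f\star\g)(\psi\otimes\varphi)=\f(\psi)\,\g(\varphi)}\tag{C6}\label{C6}\\
 \boxed{\f\star(\g\star\mathbf h)=(\f\star\g)\star\mathbf h}\tag{C7}\label{C7}
\end{gather}
This is the list in Section~3 of \cite{Response}, written without a choice of bases. Condition \eqref{C6} is part of the definition of $\star$ in \cite{MGM}, while \cite{Response} obtains it from the case $\g=\u$.

We call a measurement postulate \textbf{quantum} if to all OPFs $\f,\g$ there correspond effects $F,G$ with
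\begin{equation}\label{born}
 \f(\psi)=\bra\psi F\ket\psi,\qquad (\f\star\g)(\Psi)=\bra\Psi F\otimes G\ket\Psi .
\end{equation}
The theorem of \cite{MGM} reaches this conclusion under the assumption that the linear span $\real\F_H$ is finite-dimensional whenever $H$ is.

\subsection{Marginal states and ensembles}

\noindent
Local statistics depend only on the reduced density operator, although the dependence need not be linear. The idea is Zurek's envariance \cite{Zurek}; see also \cite{Nenashev16}. We need the following form of it.

\begin{lemma}\label{lem:ext}
For each $\f\in\F_H$ there is a unique function $\tilde\f:\D(H)\to[0,1]$ such that $(\f\star\u_K)(\Psi)=\tilde\f(\tr_K\proj\Psi)$ for all $K$ and all $\Psi\in{\rm P}(H\otimes K)$. It coincides with $\f$ on rays, and
\begin{equation}\label{ext}
 \widetilde{\f\circ U}(\rho)=\tilde\f(U\rho U^\dagger),\qquad
 \widetilde{\f\star\u_K}(\rho)=\tilde\f(\tr_K\rho).
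\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi\in H\otimes K$ and $\Psi'\in H\otimes K'$ purify the same operator, and choose rays $\varphi$ of $K$ and $\varphi'$ of $K'$. By \eqref{C4}, \eqref{C6} and \eqref{C7},
\[
 (\f\star\u_K)(\Psi)=(\f\star\u_{K\otimes K'})(\Psi\otimes\varphi'),\qquad
 (\f\star\u_{K'})(\Psi')=(\f\star\u_{K'\otimes K})(\Psi'\otimes\varphi).
\]
The supports of $\Psi\otimes\varphi'$ and $\Psi'\otimes\varphi$ on the purifying side have equal dimension and equal codimension. The two vectors are therefore related by $\unity\otimes W$ with $W:K\otimes K'\to K'\otimes K$ unitary. Since $\u\circ W=\u$, condition \eqref{C5} makes the two probabilities equal, and $\tilde\f$ is well defined. Agreement on rays follows from \eqref{C6}. The first identity in \eqref{ext} follows from \eqref{C5}, and the second from $(\f\star\u_K)\star\u_L=\f\star\u_{K\otimes L}$.
\end{proof}

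An \textbf{ensemble} is a Borel probability measure $\mu$ on ${\rm P}H$. It is \textbf{countable} if it is concentrated on finitely or countably many rays. We say that $\mu$ \textbf{simulates} $\sigma\in\D(H)$ if
\begin{equation}\label{sim}
 \tilde\f(\sigma)=\int\f(\psi)\,d\mu(\psi)\qquad\text{for all }\f\in\F_H .
\end{equation}
For countable $\mu$ the integral is a sum, and $\f$ need not be measurable. We do not require that $\mu$ averages to $\sigma$, or even that its rays lie in the support of $\sigma$.

In Section~1.1 of \cite{Response}, mixtures are finite or countable, and item~3 states that the marginal of an entangled state is a proper mixture of pure states. Since pure states are rays, this says that every $\sigma$ is simulated by a countable ensemble. The same requirement is contained in constraint C4 of \cite{GM18}.

\subsection{Ancillas}

\noindent
The OPF in \eqref{C3} describes a procedure: append an ancilla, then measure. If the input is entangled with a third system, the procedure can be described either through this OPF or as a joint measurement on input and ancilla. The two descriptions agree when
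\begin{equation}\tag{A}\label{A}
 \boxed{\widetilde{\f(\cdot\otimes\varphi)}(\rho)=\tilde\f(\rho\otimes\proj\varphi)}
\end{equation}
Although it reflects the operational meaning of \eqref{C3}, this condition is not on the list in \cite{Response}. Our main statement does not use it, and we mention it wherever it is assumed.

\begin{lemma}\label{lem:channel}
Assume \eqref{A}. For each $\f\in\F_H$ and each channel $\N$ from $H'$ to $H$ there is $\g\in\F_{H'}$ with $\tilde\g=\tilde\f\circ\N$.
\end{lemma}

\begin{proof}
By Stinespring's theorem $\N(\rho)=\tr_K[U(\rho\otimes\proj\varphi)U^\dagger]$ for a unitary $U:H'\otimes L\to H\otimes K$, with $K=L=\complex^\infty$. Take $\g=[(\f\star\u_K)\circ U](\cdot\otimes\varphi)$ and use \eqref{ext} and \eqref{A}.
\end{proof}

\section{The measurement theorem without a dimension assumption}\label{sec:theorem}

\noindent
In this section we derive the Born rule from properties of marginal states. We restrict $\tilde\f$ to a segment of density operators, turn \eqref{sim} into a mean-value property on that segment, and apply a maximum principle.

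\subsection{Outcome probabilities along a segment}

\noindent
Fix a system $A$, an OPF $\f\in\F_A$ and two operators $\rho_0,\rho_1\in\D(A)$. For $t\in[0,1]$ define
\begin{equation}\label{eta}
 \rho_t=(1-t)\rho_0+t\rho_1,\qquad \gamma(t)=\tilde\f(\rho_t),\qquad
 \eta(t)=\gamma(t)+\gamma(1-t)-\gamma(0)-\gamma(1).
\end{equation}
The function $\eta$ is bounded, with $\eta(0)=0$ and $\eta(t)=\eta(1-t)$.

\begin{lemma}\label{lem:affine}
If $\eta=0$ for all $A,\f,\rho_0,\rho_1$, then the measurement postulate is quantum.
\end{lemma}

\begin{proof}
The equation $\eta(1/2)=0$, valid on every segment, says that $\tilde\f$ preserves midpoints. So the bounded function $\delta(t)=\gamma(t)-(1-t)\gamma(0)-t\gamma(1)$ obeys $\delta(t)=\delta(2t)/2$ for $t\le1/2$ and $\delta(t)=\delta(2t-1)/2$ for $t\ge1/2$. This gives $\sup|\delta|\le\frac12\sup|\delta|$, hence $\delta=0$.

Thus $\tilde\f:\D(A)\to[0,1]$ is affine, and extends to a bounded linear functional on the trace-class operators. Consequently $\tilde\f(\rho)=\tr(F\rho)$ for an effect $F$, also when $A$ is infinite-dimensional. Applied to $\f\star\g$, this yields an effect which by \eqref{C6} has the same expectation as $F\otimes G$ on all product vectors. Polarisation in each factor shows that the two operators are equal.
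\end{proof}

Any effect $E$ on any system $H$ defines a channel from $H$ into the segment,
\begin{equation}\label{NE}
 \N_E(\tau)=\rho_{\tr(E\tau)}\qquad(\tau\in\D(H)).
\end{equation}
To dilate it, let $\Psi_0,\Psi_1\in A\otimes\complex^\infty$ purify $\rho_0,\rho_1$, and put $K=\complex^\infty\otimes\complex^2\otimes H$. The isometry $V_E:H\to A\otimes K$ given by
\begin{equation}\label{VE}
 V_E\psi=\Psi_0\otimes\ket0\otimes\sqrt{\unity-E}\,\psi+\Psi_1\otimes\ket1\otimes\sqrt E\,\psi
\end{equation}
satisfies $\tr_K(V_E\tau V_E^\dagger)=\N_E(\tau)$.

\subsection{One proper mixture is enough}

\begin{theorem}\label{thm:main}
Consider a measurement postulate satisfying \eqref{C1}--\eqref{C7}, and let $H=\complex^\infty$. Suppose that some $\sigma\in\D(H)$ of finite rank at least two is simulated by an ensemble $\mu$, and that either
\begin{enumerate}
 \item[(a)] $\mu$ is countable, or
 \item[(b)] all functions in $\F_H$ are continuous.
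\end{enumerate}
Then the measurement postulate is quantum, for systems of every dimension. If \eqref{A} holds, the same is true with $H$ of any dimension, for example a qubit.
\end{theorem}

\noindent
Conversely, every quantum measurement postulate meets the hypothesis, with $\mu$ the spectral decomposition of $\sigma$.

\begin{proof}
Fix $A,\f,\rho_0,\rho_1$. By Lemma~\ref{lem:affine} it suffices to show that $\eta=0$.

\emph{Step 1: a mean-value property.} We claim that, for every effect $E$ on $H$,
\begin{equation}\label{mean}
 \gamma(\tr E\sigma)=\int\gamma(\bra\psi E\ket\psi)\,d\mu(\psi).
\end{equation}
Under \eqref{A}, this is \eqref{sim} for the OPF that Lemma~\ref{lem:channel} associates with $\f$ and $\N_E$.

For $H=\complex^\infty$ we avoid \eqref{A} by approximating $V_E$ with unitaries. Choose finite-dimensional subspaces $H_1\subseteq H_2\subseteq\cdots$ that contain the support of $\sigma$ and have dense union. In case (a), let the union also contain every ray of the ensemble. Both $H$ and $A\otimes K$ are infinite-dimensional, so the restriction of $V_E$ to $H_n$ extends to a unitary $U_n:H\to A\otimes K$. The function $\g_n=(\f\star\u_K)\circ U_n$ belongs to $\F_H$, and \eqref{sim} and \eqref{ext} give
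\[
 \int\g_n\,d\mu=\tilde\g_n(\sigma)=\tilde\f\big(\tr_K U_n\sigma U_n^\dagger\big)=\gamma(\tr E\sigma).
\]
Moreover $\g_n(\psi)\to(\f\star\u_K)(V_E\psi)=\gamma(\bra\psi E\ket\psi)$ for $\mu$-almost every $\psi$. In case (a) this is because $U_n\psi=V_E\psi$ for large $n$. In case (b) it is because $U_n\psi\to V_E\psi$ and $\f\star\u_K=\g_1\circ U_1^\dagger$ is continuous. Dominated convergence proves \eqref{mean}.

Adding the equations \eqref{mean} for $E$ and $\unity-E$ shows that $\eta$ satisfies \eqref{mean} as well. With $s=\sup|\eta|$, we obtain
\begin{equation}\label{deficit}
 s-|\eta(\tr E\sigma)|\ \ge\ \int\Big(s-\big|\eta(\bra\psi E\ket\psi)\big|\Big)\,d\mu(\psi),
\end{equation}
where the integrand is non-negative.

\emph{Step 2: moving towards an endpoint.} In case (a), let $\phi$ be a ray of weight $p>0$ in $\mu$. In case (b), let $\phi$ be any point of the support of $\mu$. As $\sigma$ is not pure, $c=1-\bra\phi\sigma\ket\phi$ is positive. For $t\in[0,1/2]$ set
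\[
 t'=\max\{0,\,t-c/2\},\qquad E_t=t'\unity+\frac{t-t'}{c}\big(\unity-\proj\phi\big).
\]
Both coefficients lie in $[0,1/2]$, so $E_t$ is an effect, and
\[
 \tr E_t\sigma=t,\qquad \bra\phi E_t\ket\phi=t'.
\]
After $m=\lceil1/c\rceil$ iterations, the map $t\mapsto t'$ sends all of $[0,1/2]$ to $0$.

\emph{Step 3: the maximum principle.} In case (a), keep only the contribution of $\phi$ in \eqref{deficit} with $E=E_t$. This gives
\[
 s-|\eta(t)|\ge p\,\big(s-|\eta(t')|\big).
\]
Iterating $m$ times and using $\eta(0)=0$, we find $|\eta(t)|\le(1-p^m)s$ on $[0,1/2]$, and by symmetry on $[0,1]$. Therefore $s=0$.

In case (b), Step~1 shows that $\psi\mapsto\gamma(\bra\psi E\ket\psi)$ is continuous. Taking for $E$ a rank-one projector, we see that $\gamma$ and $\eta$ are continuous. So $|\eta(t)|=s$ for some $t\in[0,1/2]$. For $E=E_t$ the integrand in \eqref{deficit} is then continuous and non-negative with integral zero, and must vanish at $\phi$. Thus $|\eta(t')|=s$, and iteration gives $s=|\eta(0)|=0$.
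\end{proof}

Theorem~\ref{thm:main} also explains why the dimension assumption works. Suppose only that $\real\F_{\complex^2}$ is finite-dimensional. Unitaries act on it by isometries of the supremum norm, so they preserve some inner product. The only invariant vectors are the constants, so there is just one invariant linear functional with value $1$ on $\u$. By \eqref{C4} and \eqref{ext}, $\f\mapsto\tilde\f(\unity/2)$ extends to such a functional. The centroid of the convex hull of the evaluations $\f\mapsto\f(\psi)$ is such a functional too, and it lies in that hull. Hence $\unity/2$ is simulated by a finite ensemble, and under \eqref{A} we recover the theorem of \cite{MGM}.

\subsection{Pure states as extreme points}

\noindent
In \cite{Response} the postulate that pure states are rays is also read as a statement about the extreme points of the state space. For a closed state space, this reading yields the Born rule as well. Let $\omega_\rho$ be the map $\f\mapsto\tilde\f(\rho)$ on qubit OPFs. Let $\overline\Omega$ be the closed convex hull of $\{\omega_\rho:\rho\in\D(\complex^2)\}$ in the topology of pointwise convergence. It is compact by Tychonoff's theorem.

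\begin{theorem}\label{thm:extreme}
Assume \eqref{C1}--\eqref{C7} and \eqref{A}. If every extreme point of $\overline\Omega$ equals $\omega_\phi$ for some ray $\phi$, then the measurement postulate is quantum.
\end{theorem}

\begin{proof}
Fix $A,\f,\rho_0,\rho_1$ and put $s=\sup\eta$. For each qubit effect $E$, Lemma~\ref{lem:channel} provides a qubit OPF $\g_E$ with $\tilde\g_E(\rho)=\gamma(\tr E\rho)$. The function
\[
 \ell_E(\omega)=\omega(\g_E)+\omega(\g_{\unity-E})-\gamma(0)-\gamma(1)
\]
is continuous and affine, and $\ell_E(\omega_\rho)=\eta(\tr E\rho)$. Hence $\ell_E\le s$ on $\overline\Omega$.

For $E=\proj0$ the maximum of $\ell_E$ equals $s$. It is attained at an extreme point, that is, at a ray. So $\eta(t)=s$ for some $t$, and by symmetry we may take $t\le1/2$. Put $E_\phi=2t(\unity-\proj\phi)$ and consider
\[
 \{\omega\in\overline\Omega:\ \ell_{E_\phi}(\omega)=s\ \text{ for every ray }\phi\}.
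\]
This is a closed face of $\overline\Omega$, and it contains $\omega_{\unity/2}$. By the Krein--Milman theorem it contains an extreme point of $\overline\Omega$, say $\omega_\phi$. Then $s=\ell_{E_\phi}(\omega_\phi)=\eta(0)=0$. The same argument with $-\ell_E$ gives $\inf\eta=0$, and Lemma~\ref{lem:affine} applies.
\end{proof}

\subsection{Continuous ensembles with discontinuous OPFs}

\noindent
Theorem~\ref{thm:main} leaves open the case in which the ensemble is uncountable and the OPFs are discontinuous. Non-quantum theories do exist there, as Section~\ref{sec:borel} shows. They are nonetheless tightly constrained, and the qubit is exceptional, as it is in Gleason's theorem \cite{Gleason}. Below, $d\psi$ is the unitarily invariant probability measure on the rays of a finite-dimensional space, and $\unity_R$ is the projector onto a subspace $R$.

\begin{theorem}\label{thm:ae}
Assume \eqref{C1}--\eqref{C7} and \eqref{A}, that all OPFs are Borel, and that the qubit state $\unity/2$ is simulated by some ensemble. Let $\f\in\F_A$ and let $R\subseteq A$ have finite dimension $d\ge2$.
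\begin{enumerate}
 \item[(i)] There is an effect $F_R$ on $R$ such that $\tilde\f(\rho)=\tr(F_R\rho)$ whenever the support of $\rho$ is exactly $R$.
 \item[(ii)] If $d\ge3$, then $\f(\psi)=\bra\psi F_R\ket\psi$ for almost every $\psi\in{\rm P}R$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a qubit OPF $\g$ and any unitary $U$, \eqref{ext} and \eqref{sim} give $\tilde\g(\unity/2)=\int\g(U\psi)\,d\mu(\psi)$. Averaging over $U$ replaces $\mu$ by $d\psi$. By Lemma~\ref{lem:channel}, every channel $\N$ from a qubit to $A$ then satisfies
\begin{equation}\label{haar}
 \tilde\f\big(\N(\unity/2)\big)=\int\tilde\f\big(\N(\psi)\big)\,d\psi .
\end{equation}

(i) Take $\N=\N_E$, where $E$ has eigenvalues $x\pm r$. Since $\bra\psi E\ket\psi$ is uniformly distributed between them,
\[
 \gamma(x)=\frac1{2r}\int_{x-r}^{x+r}\gamma(t)\,dt\qquad\text{whenever }[x-r,x+r]\subseteq[0,1].
\]
This makes the bounded Borel function $\gamma$ continuous on $(0,1)$, and then smooth there. Expanding in $r$ gives $\gamma''=0$. So $\tilde\f$ is affine on the interior of every segment. Any two operators with support $R$ lie in the interior of a common segment, so $\tilde\f$ is affine on the set of these operators. It therefore has the stated form, and $0\le F_R\le\unity_R$ because that set is dense in $\D(R)$.

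(ii) We use induction on $d$, proving at the same time that
\begin{equation}\label{centre}
 \tilde\f(\unity_R/d)=\int_{{\rm P}R}\f(\psi)\,d\psi .
\end{equation}
For $d=2$, equation \eqref{centre} is a case of \eqref{haar}. For $d\ge3$ it follows from (i) and (ii). So let $d\ge3$, assume \eqref{centre} in dimension $d-1$, and put $h(\rho)=\tilde\f(\rho)-\tr(F_R\rho)$ on $\D(R)$. The function $h$ vanishes on operators of full rank. It satisfies \eqref{haar} and the $(d-1)$-dimensional case of \eqref{centre}, because linear functions do.

Split $R=Q\oplus T$ orthogonally with $\dim Q=2$, and let $\tau=\unity_T/(d-2)$. As $h$ is affine inside segments, there are bounded Borel functions $B,C$ on ${\rm P}Q$ with
\[
 h\big(\lambda\proj\chi+(1-\lambda)\tau\big)=B(\chi)+\lambda\,C(\chi),\qquad 0<\lambda<1 .
\]
For an invertible operator $L$ on $Q$ with $\|L\|<1$, consider the channel $\rho\mapsto L\rho L^\dagger+(1-\tr L\rho L^\dagger)\tau$ from $Q$ to $R$. It maps $\unity_Q/2$ to an operator of full rank, so \eqref{haar} becomes
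\[
 0=\int B(L\psi)\,d\psi+\int\|L\psi\|^2\,C(L\psi)\,d\psi ,
\]
where $B$ and $C$ are evaluated on the ray of $L\psi$. Rescaling $L$ changes only the second integral. Hence each integral vanishes, for every invertible $L$.

Now take $L=UL_\epsilon$, with $U$ unitary and $L_\epsilon=\proj0+\epsilon\proj1$. Let $\nu_\epsilon$ be the image of $d\psi$ under $L_\epsilon$. Then $\int B(U\chi)\,d\nu_\epsilon(\chi)=0$ for all $U$, and so
\[
 \int\big|B(U\ket0)\big|\,dU\ \le\ \int\Big[\int\big|B(U\ket0)-B(U\chi)\big|\,dU\Big]\,d\nu_\epsilon(\chi).
\]
The bracket is bounded, and tends to zero as $\chi\to\ket0$ by continuity of translations in $L^1$. As $\epsilon\to0$, the measure $\nu_\epsilon$ concentrates at $\ket0$. Therefore $B=0$ almost everywhere. The same argument with the normalised image of $\|L_\epsilon\psi\|^2d\psi$ gives $C=0$ almost everywhere.

For $\lambda=1/(d-1)$ we have $\lambda\proj\chi+(1-\lambda)\tau=\unity_S/(d-1)$, where $S=\complex\chi\oplus T$. By the induction hypothesis, $\int_{{\rm P}S}h(\psi)\,d\psi=0$ for almost every $\chi$. Since $T$ is arbitrary, Fubini's theorem extends this to almost every hyperplane $S$ of $R$.

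Finally we use the injectivity of the Radon transform \cite{Helgason}: a smooth function on ${\rm P}\complex^d$ with zero integral over every projective hyperplane is zero. Every convolution of $h|_{{\rm P}R}$ with a smooth function on the unitary group of $R$ meets these conditions. Hence $h=0$ almost everywhere on ${\rm P}R$.
\end{proof}

\section{Alternative measurement postulates with infinite-dimensional sets of mixed states}\label{sec:examples}

\noindent
In this section we construct two non-quantum solutions of \eqref{C1}--\eqref{C7}, both of which also obey \eqref{A}.

\subsection{A recipe for the $\star$-product}

\noindent
We borrow from Kent \cite{Kent05,Kent} the idea of a device whose behaviour depends on the reduced density operator of its input. In general such devices do not define a $\star$-product. For example, the lowest reading of an entropy meter has the OPF $\u$, yet differs from the trivial outcome on entangled states. The task is to find families of devices that are closed under composition and are determined by their behaviour on rays.

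A \textbf{device} on $H$ is a map $F$ from $\D(H)$ to the effects on $H$. For an isometry $V:H'\to H$ and a device $G$ on $K$, define
\begin{gather*}
 [F](\psi)=\bra\psi F(\psi)\ket\psi,\qquad (V^*F)(\rho)=V^\dagger F(V\rho V^\dagger)V,\\
 (F\boxtimes G)(\rho)=F(\tr_K\rho)\otimes G(\tr_H\rho).
\end{gather*}

\begin{lemma}\label{lem:recipe}
Let $\E_H$ be convex sets of devices that contain the constants $0$ and $\unity$ and are closed under all $V^*$ and under $\boxtimes$. Suppose that $F\mapsto[F]$ is injective on each $\E_H$. Then $\F_H=\{[F]:F\in\E_H\}$ and $[F]\star[G]=[F\boxtimes G]$ satisfy \eqref{C1}--\eqref{C7} and \eqref{A}.
\end{lemma}

\begin{proof}
Injectivity makes $\star$ well defined, and \eqref{C1} holds by assumption. The identity $[V^*F]=[F]\circ V$ gives \eqref{C2} and \eqref{C3}. The product $\boxtimes$ is bilinear and associative, and $(U^*F)\boxtimes(W^*G)=(U\otimes W)^*(F\boxtimes G)$. This gives \eqref{C4}, \eqref{C7} and \eqref{C5}. Condition \eqref{C6} holds because $\psi\otimes\varphi$ has marginals $\psi$ and $\varphi$. Lastly, $\widetilde{[F]}(\rho)=\tr[F(\rho)\rho]$. Hence $\widetilde{[V^*F]}(\rho)=\widetilde{[F]}(V\rho V^\dagger)$, which is \eqref{A} when $V\psi=\psi\otimes\varphi$.
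\end{proof}

\subsection{A theory with arbitrary qubit measurements}\label{sec:borel}

\begin{theorem}\label{thm:borel}
There is a measurement postulate satisfying \eqref{C1}--\eqref{C7} and \eqref{A}, with countable mixtures allowed in \eqref{C1} and \eqref{C4}, such that:
\begin{enumerate}
 \item[(i)] all OPFs are Borel, and every Borel function ${\rm P}\complex^2\to[0,1]$ is an OPF;
 \item[(ii)] every density operator of every system is simulated by an ensemble.
\end{enumerate}
\end{theorem}

\noindent
The basic device responds arbitrarily to an unentangled qubit, and treats an entangled qubit as a uniformly random ray.

\begin{proof}
For a Borel function $b:{\rm P}\complex^2\to[0,1]$, define on $\D(\complex^2)$
\[
 \hat b(\rho)=\begin{cases} b(\psi)&\text{if }\rho=\proj\psi,\\[2pt] \int b(\psi)\,d\psi&\text{if $\rho$ has rank two.}\end{cases}
\]
Call a function on $\D(H)$ \emph{elementary} if it has the form
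\begin{equation}\label{elem}
 e(\rho)=\prod_{k=1}^n\hat b_k\big(\N_k(\rho)\big),
\end{equation}
where $\N_1,\ldots,\N_n$ are the one-qubit marginals of a single channel from $H$ to $(\complex^2)^{\otimes n}$. Take the finite real linear combinations of elementary functions that map $\D(H)$ into $[0,1]$, and then all countable mixtures $e$ of those. Let $\E_H$ consist of the resulting devices $\rho\mapsto e(\rho)\unity$.

Precomposing a channel with an isometry gives a channel, and so does tensoring two channels. The sets $\E_H$ therefore have the closure properties in Lemma~\ref{lem:recipe}. They are also closed under countable mixtures, which $\boxtimes$ preserves. All the functions $e$ are Borel, and the identity channel shows that every $b$ occurs as a qubit OPF.

It remains to find ensembles $\mu_\rho$, independent of $e$, such that
\begin{equation}\label{repr}
 e(\rho)=\int e(\psi)\,d\mu_\rho(\psi).
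\end{equation}
This proves both (ii) and the injectivity needed in Lemma~\ref{lem:recipe}. By linearity and dominated convergence, we may assume that $e$ is elementary.

Let $R$ be the support of $\rho$. If $R$ is finite-dimensional, let $\mu_\rho$ be the uniform measure on ${\rm P}R$. Otherwise, diagonalise $\rho=\sum_j\lambda_j\proj j$ and let $\mu_\rho$ be the distribution of the ray of $\sum_j\sqrt{\lambda_j}\,z_j\ket j$, with independent standard complex Gaussians $z_j$.

In both cases, a non-zero continuous real quartic form $q$ on $R$ vanishes with probability zero. In finite dimension this is standard. In infinite dimension, choose $w$ with $q(w)\ne0$ in the span of finitely many $\ket j$, and fix all the other coordinates. Then $q$ is a polynomial in the free coordinates, and it is non-zero because $q(v+xw)=x^4q(w)+O(x^3)$ for large real $x$. Fubini's theorem gives the claim.

Equation \eqref{repr} is trivial for pure $\rho$, so let $\dim R\ge2$. Each index $k$ in \eqref{elem} falls in one of three cases.
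\begin{enumerate}
 \item \emph{Some ray of $R$ has a mixed image under $\N_k$.} Then the quartic form $\det\N_k(\proj\psi)$ is non-zero on $R$, so $\mu_\rho$-almost every ray has a mixed image. The operator $\N_k(\rho)$ is mixed too. Indeed, if it were $\proj\phi$, the positive operator $\N_k^\dagger(\unity-\proj\phi)$ would vanish on $R$, and all rays of $R$ would be mapped to $\phi$. So the $k$th factor equals $\int b_k\,d\psi$ both at $\rho$ and at almost every ray.

 \item \emph{All rays of $R$ are mapped to the same ray.} Then so is $\rho$, and the $k$th factor is constant.

 \item \emph{All rays of $R$ are mapped to rays, not all equal.} Let $V$ be a Stinespring isometry of the joint channel. The subspace $VR$ consists of product vectors between qubit $k$ and everything else. Two such vectors with non-parallel qubit factors have parallel second factors, since otherwise their sum would be entangled. As the qubit factors are not all parallel, all the second factors are. Hence $V\psi=U\psi\otimes\xi$ on $R$, with $\xi$ fixed, $\dim R=2$ and $U$ unitary.
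\end{enumerate}
If case~3 does not occur, then $e(\psi)=e(\rho)$ almost surely. If it occurs for the index $k$, every other factor is constant on $\D(R)$, because it depends only on $\xi$. The $k$th factor equals $b_k(U\psi)$ at $\psi$, and its average $\int b_k\,d\psi$ is its value at $\rho$. Either way \eqref{repr} holds.
\end{proof}

This theory distinguishes any two different ensembles of qubit rays, so its set of mixed states is infinite-dimensional. It therefore answers the question of \cite{Response}. Since $(\f\star\g)(\Psi)$ is the product of the two local probabilities, conditional states coincide with marginals, and are ensembles of rays too.

The theory also shows that the results of Section~\ref{sec:theorem} are sharp in three respects. In Theorem~\ref{thm:main} one cannot omit both (a) and (b). Theorem~\ref{thm:ae}(ii) fails for $d=2$. And its ``almost every'' cannot be replaced by ``every'', because the indicator function of a ray $\phi$ is an OPF in each dimension. To obtain it, let $b$ be the indicator of $\ket1$, and use the channel \eqref{NE} with $E=\proj\phi$ and $\rho_j=\proj j$.

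\subsection{An analytic extension of quantum mechanics}

\begin{theorem}\label{thm:analytic}
There is a non-quantum measurement postulate satisfying \eqref{C1}--\eqref{C7} and \eqref{A}, with finite mixtures in \eqref{C1} and \eqref{C4}, whose OPFs are real-analytic and which contains all quantum OPFs with their usual products.
\end{theorem}

\begin{proof}
Let $\E_H$ consist of the finite sums
\begin{equation}\label{expo}
 F(\rho)=\sum_{j=1}^n M_j\,e^{\tr(X_j\rho)},
\end{equation}
with $M_j,X_j$ bounded and Hermitian, such that $0\le F(\rho)\le\unity$ for all $\rho$. These sets are convex. The map $V^*$ replaces $(M_j,X_j)$ by $(V^\dagger M_jV,V^\dagger X_jV)$. The product $\boxtimes$ combines terms $(M,X)$ and $(M',X')$ into $(M\otimes M',\,X\otimes\unity+\unity\otimes X')$. So the closure properties hold. Constant devices give the quantum OPFs, and $\psi\mapsto\exp(-x|\langle0|\psi\rangle|^2)$ is a non-quantum OPF for each $x>0$.

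For injectivity, suppose that a sum of the form \eqref{expo} is non-zero but has $[F]=0$. After merging terms, we may assume that all $M_j\ne0$ and that no $X_j-X_k$ with $j\ne k$ is a multiple of $\unity$. Choose a unit vector $\phi$ such that all $\bra\phi M_j\ket\phi\ne0$ and $\phi$ is an eigenvector of none of these differences. This is possible because each of the finitely many conditions is open and dense. Then choose a unit vector $\chi\perp\phi$ with ${\rm Re}\bra\phi(X_j-X_k)\ket\chi\ne0$ for all $j\ne k$.

Put $\psi_\theta=\cos(\theta/2)\phi+\sin(\theta/2)\chi$ and $z=e^{i\theta}$. Then $\bra{\psi_\theta}X_j\ket{\psi_\theta}=c_j+\kappa_jz+\bar\kappa_j/z$, and the $\kappa_j$ are distinct because ${\rm Im}\,\kappa_j=-\frac12{\rm Re}\bra\phi X_j\ket\chi$. The equation $[F](\psi_\theta)=0$ reads
\[
 \sum_{j=1}^n P_j(z)\,e^{\kappa_jz+\bar\kappa_j/z}=0 ,
\]
where the $P_j$ are Laurent polynomials with $P_j(1)\ne0$. It holds on the unit circle, and hence for all $z\ne0$. For $n=1$ this is impossible. For $n\ge2$, let $\kappa_1$ have the largest modulus, and take $z=x\bar\kappa_1$ with $x\to+\infty$. Since ${\rm Re}(\kappa_j\bar\kappa_1)<|\kappa_1|^2$ for $j\ne1$, the first term dominates the others exponentially, which is again impossible. Lemma~\ref{lem:recipe} now applies.
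\end{proof}

By Theorem~\ref{thm:main}(b), no mixed density operator of finite rank is simulated by an ensemble in this theory. So regularity of the OPFs cannot replace the hypothesis on marginals, at least when only finite mixtures of measurements are required.

\section{Closing remarks}

\noindent
Given the consistency constraints, the Born rule is equivalent to the statement that improper mixtures can be simulated by countable proper mixtures of rays. If that statement is accepted as part of the states postulate, as in \cite{Response}, then the finite-dimensionality of mixed states is a consequence and need not be assumed. If it is rejected, as in \cite{Kent,Stacey}, then some further premise is indispensable, by Theorems~\ref{thm:borel} and~\ref{thm:analytic}.

Our results concern outcome probabilities. They supply the conclusion \eqref{born} from which \cite{MGM} derives the state-update rule. That step has its own premises about sequences of measurements \cite{Stacey,FW}, which we have not examined.

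One combination of properties is not covered by our examples, since the first theory has discontinuous OPFs and the second is only closed under finite mixtures of measurements. Is there a non-quantum measurement postulate whose OPFs are continuous, and which is closed under both countable mixtures and the complement $\f\mapsto\u-\f$?

\end{document}
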